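\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Reflected Brownian motion in a wedge:\\ absorption probability at the vertex\\ by trigonometric interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an obliquely reflected Brownian motion in a wedge, with drift pointing into the wedge and Varadhan--Williams parameter $\alpha\ge1$. Flin and Franceschi proved that, outside finitely many drift directions, its probability of absorption at the vertex is a finite sum of exponentials exactly when $\alpha$ is an integer. We give a short proof based on It\^o's formula and Lagrange interpolation. It yields the coefficients in closed form and covers the exceptional directions as well. A separate contour integral recovers their formula for the Laplace transform when $\alpha\in\mathbb Z+\frac\pi\beta\mathbb Z$, where $\beta$ is the angle of the wedge.
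\end{abstract}

\section{Introduction}

\paragraph{Context}
Let $X$ be a Brownian motion on the line with drift $\mu>0$. The function $h(u)=e^{-2\mu u}$ makes $h(X_t)$ a martingale, equals $1$ at the origin and vanishes at $+\infty$. These three facts identify it as the probability of hitting $0$ from $u>0$. The planar analogue is the probability that a reflected Brownian motion hits the vertex of a wedge. Ernst, Franceschi and Huang~\cite{EFH} expressed its Laplace transform as a contour integral and determined when the probability is a single exponential. Building on their work, Flin and Franceschi~\cite{FF} determined when it is a finite sum of exponentials. Our purpose is to prove the latter theorem by the one-dimensional argument.

\paragraph{Key parameter and main results}
Identify $\mathbb R^2$ with $\mathbb C$ and fix $\beta,\delta,\varepsilon\in(0,\pi)$. The wedge, its edges and the directions of reflection on them are
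\[
C:=\{\rho e^{i\psi}:\rho\ge0,\ 0\le\psi\le\beta\},\quad
F_1:=e^{i\beta}\mathbb R_+,\quad F_2:=\mathbb R_+,\quad
R^1:=e^{i(\beta-\varepsilon)},\quad R^2:=e^{i\delta}.
\]
The drift is $\mu=e^{i\theta}$; by Brownian scaling, a drift of another length only multiplies the starting point by that length. As in~\cite{FF}, we assume throughout that
\begin{equation}\label{eq:hyp}
\alpha:=\frac{\delta+\varepsilon-\pi}{\beta}\ge1\qquad\text{and}\qquad 0<\theta<\beta .
\end{equation}
Note that $\delta>\beta$, $\varepsilon>\beta$ and $\alpha\beta<\pi$. Let $T$ be the hitting time of the vertex, and write
\[
f(z):=\mathbb P_z(T<\infty),\qquad g(z):=1-f(z)
\]
for the absorption and escape probabilities.

The main theorem of~\cite{FF} (Theorem~13 there, completed by Propositions~15 and~16) says that $f$ is a finite sum of exponentials if and only if $\alpha\in\mathbb N=\{1,2,\dots\}$, provided that
\begin{equation}\label{eq:simple}
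\theta-2\delta+j\beta\not\equiv0\pmod\pi\qquad\text{for all integers }1\le j\le2\alpha-2 .
\end{equation}
The sum then has $2\alpha-1$ terms, with explicit exponents and recursively defined coefficients. We prove all of this in Theorem~\ref{thm:main} and Proposition~\ref{prop:rec}, starting from the following description of $f$.
\begin{quote}
\emph{Let $\alpha\in\mathbb N$. Interpolate $\omega\mapsto\exp\langle e^{i\omega}-e^{i\theta},z\rangle$ at the $2\alpha-1$ nodes~\eqref{eq:nodes} by a trigonometric polynomial of degree at most $\alpha-1$. The value of this polynomial at $\theta$ is $f(z)$.}
\end{quote}
The coefficients of the sum are therefore Lagrange weights, and~\eqref{eq:simple} just says that the nodes are distinct. The other two theorems of~\cite{FF} (Theorems~10 and~12) concern the Laplace transform of $g$ and its differential nature. They are recovered in Section~\ref{sec:laplace}.

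\paragraph{Plan and strategy of proof}
Section~\ref{sec:prelim} relates $f$ to a partial differential equation through It\^o's formula. Section~\ref{sec:interp} proves the main theorem. Sufficiency comes from the uniqueness of the interpolating polynomial, and necessity from the first nonzero term in the Taylor series of $g$ at the vertex. The only fact about reflected Brownian motion that we take from the literature is the existence of the absorbed Markov process. Section~\ref{sec:laplace} is not needed for the main theorem.

For comparison, the proof in~\cite{FF} starts from a kernel functional equation, a Carleman boundary value problem and the asymptotics of its solution, all taken from~\cite{EFH}. It continues with a conformal gluing function, decoupling pairs, Tutte's invariants and the Nullstellensatz, and ends by inverting a bivariate Laplace transform. None of these steps occurs in our proof of the main theorem.

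\paragraph{Related literature and perspectives}
Chains of exponentials whose boundary terms cancel in pairs go back to Foschini~\cite{Fo} and to the compensation approach of Adan, Wessels and Zijm~\cite{AWZ}. Our nodes are the chain of~\cite{FF}, where the cancellation is explained as a heuristic once the theorem has been proved. Identifying $f$ by a martingale is standard, see~\cite[Proposition~11]{EFH} and Franceschi and Raschel~\cite{FR}. The homogeneous harmonic function that appears at the vertex is that of Varadhan and Williams~\cite{VW}.

The closest precursor of the interpolation formula is due to Dieker and Moriarty~\cite{DM}. For $-\alpha\in\mathbb N\cup\{0\}$ they write the stationary density as a Vandermonde-type determinant, which amounts to a divided difference attached to one edge, and they compute its leading term at the vertex. It is suggested in~\cite{FF} that their result and Harrison's time reversal~\cite{Ha} might give another proof. Our contribution is the interpolation formula, which treats both edges and the exceptional drifts in one argument, together with the local proof of necessity.

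The differential classification follows that of Bousquet-M\'elou et al.~\cite{BEFHR} in the recurrent case; see~\cite{Fr} for a survey of kernel methods. The integral in Section~\ref{sec:laplace} is borrowed from the Sommerfeld--Malyuzhinets method for diffraction by a wedge~\cite{Ma}. The product $D$ used there is, up to a constant, a quotient of two double sine functions~\cite{KK}. This suggests a similar formula for every $\alpha\ge1$, which we do not pursue.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The absorbed process}
For each $z\in C$ there is a continuous $C$-valued Markov process $Z$, unique in law, which stays at $0$ from time $T:=\inf\{t\ge0:Z_t=0\}$ on and satisfies
\begin{equation}\label{eq:Z}
Z_t=z+B_t+\mu t+R^1L^1_t+R^2L^2_t,\qquad t<T .
\end{equation}
Here $B$ is a standard planar Brownian motion, and $L^i$ is continuous, adapted and nondecreasing, starts from $0$, and increases only when $Z\in F_i$. See~\cite[Section~4]{TW} and~\cite{LLR}.

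\paragraph{Partial differential equation}
Put $\G:=\frac12\Delta+\mu\cdot\nabla$ and $\partial_{R^i}:=R^i\cdot\nabla$, and consider the problem
\begin{equation}\label{eq:PDE}
\G h=0\ \text{ on }C\setminus\{0\},\qquad \partial_{R^i}h=0\ \text{ on }F_i\setminus\{0\}\quad(i=1,2).
\end{equation}
If $h$ is $\mathcal C^2$ near $C\setminus\{0\}$, It\^o's formula gives, before time $T$,
\begin{equation}\label{eq:ito}
\mathrm dh(Z_t)=\nabla h(Z_t)\cdot\mathrm dB_t+\G h(Z_t)\dd t+\sum_{i=1}^2\partial_{R^i}h(Z_t)\dd L^i_t .
\end{equation}

\begin{lemma}[Verification]\label{lem:verif}
Let $h$ be continuous on $C$ and $\mathcal C^2$ near $C\setminus\{0\}$. If $h$ solves~\eqref{eq:PDE}, $h(0)=1$, and $h(z)\to0$ as $z\to\infty$ in $C$, then $h=f$.
\end{lemma}

\begin{proof}
We first show that $Z$ is almost surely unbounded on $\{T=\infty\}$. The vector $\nu:=e^{i(\delta-\pi/2)}$ satisfies $\langle\nu,e^{i\psi}\rangle=\sin(\delta-\psi)$. Hence $\langle\nu,\cdot\rangle\ge0$ on $C$, $\langle\nu,R^2\rangle=0$ and $\langle\nu,R^1\rangle=-\sin((\alpha-1)\beta)\le0$. On $\{T=\infty\}$, equation~\eqref{eq:Z} therefore gives, for all $k\in\mathbb N$,
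\[
0\le\langle\nu,Z_{k+1}\rangle\le|Z_k|+\langle\nu,B_{k+1}-B_k+\mu\rangle .
\]
The last terms are i.i.d.\ Gaussian, hence unbounded below, and so $\sup_k|Z_k|=\infty$.

The function $h$ is bounded on $C$. By~\eqref{eq:ito}, the process $h(Z_t)$ stopped when $|Z|\le1/j$ is a bounded martingale. Letting $j\to\infty$, so is $h(Z_t)$, which thus converges almost surely and in $L^1$. Its limit is $1$ on $\{T<\infty\}$. On $\{T=\infty\}$ its limit is $0$, because $Z\to\infty$ along a subsequence. Taking expectations gives $h(z)=f(z)$.
\end{proof}

\begin{lemma}[Converse]\label{lem:converse}
The function $g$ is not identically zero. If it is the restriction of a $\mathcal C^2$ function on the plane, then it solves~\eqref{eq:PDE}.
\end{lemma}

\begin{proof}
Let $z=\rho e^{i\psi}$ be an interior point. If the free motion $z+B_t+\mu t$ meets neither of the lines carrying the edges, then $T=\infty$. The one-dimensional hitting probability gives
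\[
g(z)\ge1-e^{-2\rho\sin\psi\sin\theta}-e^{-2\rho\sin(\beta-\psi)\sin(\beta-\theta)},
\]
which is positive for large $\rho$.

By the Markov property $g(Z_t)$ is a martingale. So if $g$ is $\mathcal C^2$, the finite variation part of~\eqref{eq:ito} vanishes for $h=g$. Starting from interior points we get $\G g=0$ in the interior, hence on $C$. Now suppose that $\partial_{R^i}g(z)\ne0$ at some $z\in F_i\setminus\{0\}$, and start from $z$. Then $L^1$ and $L^2$ remain zero until $Z$ exits a small disc around $z$, so $Z$ is the free motion up to that time. This is impossible, since the free motion leaves $C$ immediately.
\end{proof}

\paragraph{Exponential solutions}
For $z=\rho e^{i\psi}$ and $\omega\in\mathbb C$, set
\begin{equation}\label{eq:E}
E_z(\omega):=\exp\big(\rho\cos(\omega-\psi)-\rho\cos(\theta-\psi)\big).
\end{equation}
For real $\omega$ this is $\exp\langle e^{i\omega}-e^{i\theta},z\rangle$. Differentiating in $z$ gives
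\begin{equation}\label{eq:dE}
\G E_z(\omega)=0,\qquad \partial_{R^i}E_z(\omega)=A_i(\omega)E_z(\omega),
\end{equation}
where
\begin{equation}\label{eq:A}
\begin{aligned}
A_1(\omega)&:=\cos(\omega-\beta+\varepsilon)-\cos(\theta-\beta+\varepsilon)=-2\sin\tfrac{\omega-\theta}2\,\sin\big(\tfrac{\omega+\theta}2-\beta+\varepsilon\big),\\
A_2(\omega)&:=\cos(\omega-\delta)-\cos(\theta-\delta)=-2\sin\tfrac{\omega-\theta}2\,\sin\big(\tfrac{\omega+\theta}2-\delta\big).
\end{aligned}
\end{equation}

\paragraph{From the cone to the quadrant}
Write $z=u+ve^{i\beta}$ with $u,v\ge0$. Then $E_z(\omega)=e^{X(\omega)u+Y(\omega)v}$, where
\[
X(\omega):=\cos\omega-\cos\theta,\qquad Y(\omega):=\cos(\omega-\beta)-\cos(\theta-\beta).
\]
Up to a rescaling of each axis, $(u,v)$ are the quadrant coordinates of~\cite{FF}. For a covariance matrix $(\sigma_{ij})$ in the quadrant and a drift of length $m$ in the wedge, multiply $X$ by $m/(\sqrt{\sigma_{11}}\sin\beta)$ and $Y$ by $m/(\sqrt{\sigma_{22}}\sin\beta)$. This turns $(X,Y)(\omega)$ into the uniformization $(\mathbf x,\mathbf y)(e^{i\omega})$ used there.

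\section{Absorption probability via trigonometric interpolation}\label{sec:interp}

\paragraph{The nodes}
When $\alpha=n\in\mathbb N$, we define
\begin{equation}\label{eq:nodes}
\omega_{2k-1}:=2k\beta-2\varepsilon-\theta\quad(1\le k\le n),\qquad \omega_{2k}:=-\omega_{2k-1}\quad(1\le k\le n-1).
\end{equation}
We also put $\omega_0:=\theta$, which is not a node, and $S_j(\omega):=\sin\frac{\omega-\omega_j}2$. Since $\omega_{2k-1}+\omega_{2k}=0$, $\omega_{2k}+\omega_{2k+1}=2\beta$ and $\omega_{2n-1}=2\delta-\theta-2\pi$, we have
\begin{align}
\cos\omega-\cos\omega_{2k}&=-2S_{2k-1}S_{2k}, & A_2&=2S_0S_{2n-1},\label{eq:pair2}\\
\cos(\omega-\beta)-\cos(\omega_{2k}-\beta)&=-2S_{2k}S_{2k+1}, & A_1&=-2S_0S_1.\label{eq:pair1}
\end{align}

\begin{lemma}[Position of the nodes]\label{lem:nodes}
For each node, $E_z(\omega_j)$ decays exponentially in $|z|$, uniformly on $C$. In particular no node equals $\theta$ modulo $2\pi$. Modulo $2\pi$, each node occurs at most twice, and the nodes are distinct if and only if~\eqref{eq:simple} holds.
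\end{lemma}

\begin{proof}
If $\gamma\equiv\frac{\omega+\theta}2\pmod\pi$, then $E_z(\omega)=\exp(-2\rho\sin(\gamma-\theta)\sin(\gamma-\psi))$. For the decay it thus suffices to find such a $\gamma$ in $(\beta,\pi)$. For $\omega_{2k-1}$ take $\gamma=\pi-\varepsilon+k\beta\in(\beta,\delta]$. For $\omega_{2k}$ take $\gamma=\theta+\varepsilon-k\beta\in[\theta+\pi-\delta+\beta,\varepsilon)$.

As $n\beta<\pi$, the nodes of odd index are distinct modulo $2\pi$, and so are those of even index. Finally, $\omega_{2k-1}\equiv\omega_{2l}\pmod{2\pi}$ means $\theta-2\delta+(2n-k-l)\beta\equiv0\pmod\pi$, and $2n-k-l$ takes exactly the values $1,\dots,2n-2$.
\end{proof}

\paragraph{Interpolation}
Let $N:=S_1S_2\cdots S_{2n-1}$. For every entire $2\pi$-periodic function $U$, there is a unique trigonometric polynomial $p$ of degree at most $n-1$ such that $N$ divides $U-p$, in the sense that the quotient is entire. This is ordinary Lagrange--Hermite interpolation at $2n-1$ points, because $e^{i(n-1)\omega}p(\omega)$ ranges over the polynomials of degree at most $2n-2$ in $e^{i\omega}$. We set
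\[
\I[U]:=p(\theta).
\]
Thus $\I[U]$ is a fixed linear combination of the values of $U$ at the nodes and of $U'$ at the double nodes. Each $N/S_k$ is a product of $2n-2$ half-angle sines, hence a trigonometric polynomial of degree $n-1$. For distinct nodes this gives the classical formula~\cite[Chapter~X]{Zy}
\begin{equation}\label{eq:ck}
\I[U]=\sum_{k=1}^{2n-1}c_kU(\omega_k),\qquad
c_k:=\prod_{\substack{1\le j\le 2n-1\\ j\ne k}}\frac{\sin\frac{\theta-\omega_j}2}{\sin\frac{\omega_k-\omega_j}2}\ne0 .
\end{equation}

\begin{theorem}[Sum-of-exponential absorption probability]\label{thm:main}
Under~\eqref{eq:hyp}, the following are equivalent:
\begin{itemize}
\item[(i)] $\alpha=n$ for some $n\in\mathbb N$;
\item[(ii)] $f$ is a finite sum of exponentials $e^{au+bv}$ with constant or polynomial coefficients;
\item[(iii)] $f$ is the restriction to $C$ of a real-analytic function on the plane.
\end{itemize}
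In that case $f(z)=\I[E_z]$. If~\eqref{eq:simple} holds, this reads
\begin{equation}\label{eq:soe}
f(u+ve^{i\beta})=\sum_{k=1}^{2n-1}c_k\exp(a_ku+b_kv),\qquad (a_k,b_k):=\big(X(\omega_k),Y(\omega_k)\big),
\end{equation}
with distinct exponents and the nonzero coefficients~\eqref{eq:ck}. If~\eqref{eq:simple} fails, then~\eqref{eq:soe} holds with affine functions of $(u,v)$ in place of the $c_k$, and $f$ is not a finite sum of exponentials with constant coefficients.
\end{theorem}

\begin{proof}
\emph{(i)$\Rightarrow$(ii).} Let $h(z):=\I[E_z]$. Then $h(0)=\I[1]=1$, and $h\to0$ at infinity by Lemma~\ref{lem:nodes}. By~\eqref{eq:dE}, $\G h=0$ and $\partial_{R^i}h(z)=\I[A_iE_z]$.

Let $z\in F_2$, so that $E_z$ is an entire function of $\cos\omega$. Interpolate this function at the $n-1$ points $\cos\omega_{2k}$, counted with multiplicity, by a polynomial $q$ of degree at most $n-2$ (with $q=0$ if $n=1$). By~\eqref{eq:pair2}, $E_z-q(\cos\omega)$ is divisible by $S_1\cdots S_{2n-2}$ and $A_2$ is divisible by $S_{2n-1}$. Hence
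\[
N\quad\text{divides}\quad A_2E_z-A_2\,q(\cos\omega).
\]
The trigonometric polynomial $A_2\,q(\cos\omega)$ has degree at most $n-1$, so it is the interpolant of $A_2E_z$. Therefore
\[
\partial_{R^2}h(z)=A_2(\theta)\,q(\cos\theta)=0 .
\]
For $z\in F_1$, $E_z$ is an entire function of $\cos(\omega-\beta)$, and the same argument with~\eqref{eq:pair1} gives $\partial_{R^1}h(z)=0$. By Lemma~\ref{lem:verif}, $h=f$.

Under~\eqref{eq:simple}, formula~\eqref{eq:ck} now gives~\eqref{eq:soe}. Otherwise $\I[E_z]$ also involves, at the double nodes, the derivatives $E_z'(\omega_j)=\langle ie^{i\omega_j},z\rangle E_z(\omega_j)$, which produce affine coefficients. At least one of these derivatives has a nonzero weight. Indeed, if $\omega_k$ is a double node, then $N/S_k$ vanishes at every node, while $\I[N/S_k]=(N/S_k)(\theta)\ne0$. Distinct exponentials are linearly independent over the polynomials, so the last assertion of the theorem follows.

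\emph{(ii)$\Rightarrow$(iii)} is clear.

\emph{(iii)$\Rightarrow$(i).} By Lemma~\ref{lem:converse}, $g$ solves~\eqref{eq:PDE} and its Taylor series at $0$ is not zero. Let $H$ be its first nonzero homogeneous term and $n$ the degree of $H$. We have $n\ge1$ since $g(0)=0$, and $H\ge0$ on $C$ since $g\ge0$. The lowest order terms in~\eqref{eq:PDE} give $\Delta H=0$, and $\partial_{R^i}H=0$ on $F_i$. Being harmonic and nonnegative on $F_2$, $H$ has the form
\[
H(\rho e^{i\psi})=\kappa\rho^n\sin(n\psi+\gamma),\qquad\kappa>0,\quad\gamma\in[0,\pi].
\]
Its derivative in the direction $e^{i\chi}$ is $n\kappa\rho^{n-1}\sin((n-1)\psi+\gamma+\chi)$, so the boundary conditions are
\[
\sin(\gamma+\delta)=0,\qquad\sin(n\beta+\gamma-\varepsilon)=0 .
\]
The first gives $\gamma=\pi-\delta$. As $H\ge0$ for all $\psi\in[0,\beta]$, we have $0<n\beta+\gamma\le\pi$, and the second gives $n\beta+\gamma=\varepsilon$. Thus $n\beta=\delta+\varepsilon-\pi$, that is, $\alpha=n$.
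\end{proof}

\paragraph{The compensation relations}
We check that~\eqref{eq:soe} is the expression found in~\cite{FF}. With the notation $s_1=e^{i(\theta+2\varepsilon)}$ and $\mathbf q=e^{2i\beta}$ of that paper, $e^{i\omega_{2k}}=s_1/\mathbf q^k$ and $e^{i\omega_{2k+1}}=\mathbf q^{k+1}/s_1$, so the exponents agree. They lie on the ellipse $(X,Y)(\mathbb R)$, run from a zero of $A_1$ to a zero of $A_2$, and satisfy $a_{2k-1}=a_{2k}$ and $b_{2k}=b_{2k+1}$. This is the recursion of~\cite[Proposition~15]{FF}. The next statement is~\cite[Proposition~16]{FF}, where a positive multiple of $A_i$ is denoted by $k_i^*$.

\begin{proposition}[Recursion for the coefficients]\label{prop:rec}
If $\alpha=n\in\mathbb N$ and~\eqref{eq:simple} holds, the $c_k$ are determined by $\sum_kc_k=1$ and
\[
c_{2k}=-c_{2k-1}\frac{A_2(\omega_{2k-1})}{A_2(\omega_{2k})},\qquad
c_{2k+1}=-c_{2k}\frac{A_1(\omega_{2k})}{A_1(\omega_{2k+1})}\qquad(1\le k\le n-1).
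\]
\end{proposition}

\begin{proof}
The sum is $\I[1]=1$. The boundary condition on $F_2$ reads $\sum_jc_jA_2(\omega_j)e^{a_ju}=0$. Since the nodes are distinct,~\eqref{eq:pair2} shows that $A_2(\omega_{2k})\neq0$ and that $a_j=a_{2k}$ only for $j\in\{2k-1,2k\}$. The coefficient of $e^{a_{2k}u}$ gives the first relation. The second follows in the same way from $F_1$ and~\eqref{eq:pair1}.
\end{proof}

\begin{example}[$\alpha=2$]
Take $\beta=\pi/3$, $\delta=\varepsilon=5\pi/6$ and $\theta=\pi/6$. Modulo $2\pi$ the nodes are $5\pi/6$, $7\pi/6$ and $3\pi/2$, with weights $2$, $-3$ and $2$. If $d_i$ is the distance from $z$ to $F_i$, then
\[
f(z)=2e^{-2d_1-d_2}-3e^{-2d_1-2d_2}+2e^{-d_1-2d_2}.
\]
\end{example}

\section{Sommerfeld integral and Laplace transform}\label{sec:laplace}

In this section $\alpha=n+r\pi/\beta$ with $n,r\in\mathbb Z$, and~\eqref{eq:simple} is not assumed. For $n<0$, a product $\prod_{k=0}^{n-1}$ stands for the inverse of $\prod_{k=n}^{-1}$, and likewise for $r<0$. We compute
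\[
\varphi_2(x):=\int_0^\infty g(u)e^{-xu}\dd u .
\]
The transform $\varphi_1(y)$ of $v\mapsto g(ve^{i\beta})$ follows by replacing $(\delta,\varepsilon,\theta)$ with $(\varepsilon,\delta,\beta-\theta)$. We use Lemma~\ref{lem:verif} again, with an integral of the $E_z(\omega)$ against a weight $\Phi$ in place of a finite sum.

\subsection{The weight}

Define the meromorphic function
\[
D(\xi):=\prod_{k=0}^{n-1}\sin(\xi+k\beta)\ \prod_{l=0}^{r-1}\sin\Big(\frac\pi\beta(\xi+l\pi)\Big).
\]
Its zeros and poles are real, and $|D(\xi)|e^{-\alpha|\Im\xi|}$ stays between two positive constants for $|\Im\xi|\ge\frac12$. Under $\xi\mapsto\xi+\beta$ the first product telescopes and the second is multiplied by $(-1)^r$, so
\begin{equation}\label{eq:shift}
\frac{\sin\xi}{D(\xi)}=\frac{\sin(\xi+\alpha\beta)}{D(\xi+\beta)} .
\end{equation}

\begin{lemma}[Cancellation]\label{lem:D}
$D$ has no zero and no pole in $J:=(0,\pi+\beta-\alpha\beta)=(0,2\pi-\delta-\varepsilon+\beta)$.
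\end{lemma}

\begin{proof}
The order of $D$ at $\xi$ is the sum, over the $(k,l)\in\mathbb Z^2$ with $\xi+k\beta+l\pi=0$, of
\[
(\mathbf 1_{k\ge0}+\mathbf 1_{l\ge0})-(\mathbf 1_{k\ge n}+\mathbf 1_{l\ge r}).
\]
Let $\xi\in J$. Since $0<\xi<\pi+\beta$, exactly one of $k$ and $l$ is nonnegative. Since $0<\xi+\alpha\beta<\pi+\beta$, the same holds for $k-n$ and $l-r$. Every term is therefore zero.
\end{proof}

With $\xi_0:=\pi-\delta+\theta/2$ we have $\xi_0\pm\theta/2\in J$, so we may set
\begin{equation}\label{eq:Phi}
M(\omega):=\frac{D(\xi_0+\frac\theta2)D(\xi_0-\frac\theta2)}{D(\xi_0+\frac\omega2)D(\xi_0-\frac\omega2)},\qquad
\Phi(\omega):=\frac{M(\omega)\sin(\xi_0-\frac\omega2)}{2\sin\delta\,\sin\frac{\omega-\theta}2}=\frac{M(\omega)A_2(-\omega)}{2\sin\delta\;X(\omega)} .
\end{equation}

\begin{lemma}[Properties of the weight]\label{lem:Phi}
The poles of $\Phi$ are real, and $\Phi(\omega)=O(e^{-\alpha|\Im\omega|})$ for $|\Im\omega|\ge1$. The only pole in $[-\theta,2\beta-\theta]$ is a simple pole at $\theta$, with residue $1$. Moreover $A_2\Phi$ is even and $A_1\Phi$ is invariant under $\omega\mapsto2\beta-\omega$.
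\end{lemma}

\begin{proof}
The first sentence follows from the corresponding properties of $D$. If $\omega\in[-\theta,2\beta-\theta]$, then $\xi_0+\omega/2\in J$, and $\xi:=\xi_0-\omega/2$ satisfies $\xi\in J$ or $\xi+\beta\in J$. By Lemma~\ref{lem:D} and~\eqref{eq:shift}, $M(\omega)\sin\xi$ is then finite. Its value at $\omega=\theta$ is $\sin\delta$, which gives the residue. Finally, by~\eqref{eq:A} and~\eqref{eq:shift}, $A_2\Phi$ and $A_1\Phi$ are constant multiples of
\[
M(\omega)\sin(\xi_0+\tfrac\omega2)\sin(\xi_0-\tfrac\omega2)
\qquad\text{and}\qquad
\frac{\sin(\varepsilon+\frac{\theta+\omega}2-\beta)\,\sin(\varepsilon+\frac{\theta-\omega}2)}{D(\xi_0+\frac\omega2)\,D(\xi_0+\beta-\frac\omega2)}
\]
respectively, and these have the stated symmetries.
\end{proof}

\subsection{Explicit expression for the Laplace transforms}

Let $w(x):=\cos\big(\frac\pi\beta\arccos(x+\cos\theta)\big)$, continued analytically to $\mathbb C\setminus(-\infty,-1-\cos\theta]$, and put
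\[
x_k:=X(\theta-2\delta+2k\beta),\qquad w_l:=\cos\Big(\frac\pi\beta\big(\theta-2\delta+2(l+1)\pi\big)\Big).
\]

\begin{theorem}[Laplace transform, $\alpha\in\mathbb Z+\frac\pi\beta\mathbb Z$]\label{thm:laplace}
For $\Re x>0$,
\[
\varphi_2(x)=\frac{\kappa}{x\,\prod_{k=0}^{n-1}(x-x_k)\,\prod_{l=0}^{r-1}\big(w(x)-w_l\big)},
\]
where the constant $\kappa$ is determined by $\lim_{x\to0}x\varphi_2(x)=1$.
\end{theorem}

\begin{proof}
Let $\Gamma$ consist of the broken line $\pi+i\infty\to\pi+i\to-\pi+i\to-\pi+i\infty$ and its image under $\omega\mapsto-\omega$. Even functions integrate to zero on $\Gamma$. For $z=\rho e^{i\psi}\ne0$, set
\[
h(z):=\frac1{2\pi i}\int_{\psi+\Gamma}E_z(\omega)\Phi(\omega)\dd\omega .
\]
We show that $h=g$. For real $\eta$ and $\tau$,
\begin{equation}\label{eq:mod}
|E_z(\psi+\eta+i\tau)|=\exp\big(\rho\cos\eta\cosh\tau-\rho\cos(\theta-\psi)\big).
\end{equation}
By Cauchy's theorem, the horizontal segments may thus be moved away from the real axis, and the vertical rays may be moved sideways as long as $\cos\eta<0$ on them.

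\emph{The equation.} Locally in $z$ we can keep the contour fixed and differentiate under the integral. So $h$ is smooth and $\G h=0$. For $z\in F_2$ the function $A_2\Phi E_z$ is even, and for $z\in F_1$ the function $A_1\Phi E_z$ is even in $\omega-\beta$. By~\eqref{eq:dE}, both boundary conditions hold.

\emph{At the vertex.} For small $\rho$, move the horizontal segments to $|\Im\omega|=\log(1/\rho)$. On the new contour $|E_z|\le e^2$, so the decay of $\Phi$ gives $h(z)=O(\rho^\alpha)$.

\emph{At infinity.} Fix $\psi_0\in[0,\beta]$ and choose $\eta\in(\max(\beta,\frac\pi2),\pi)$ such that $\psi_0\pm\eta$ are not poles of $\Phi$. For $\psi$ near $\psi_0$, $h(z)$ is the sum of two integrals over the lines $\Re\omega=\psi_0\pm\eta$ and of the finitely many residues of $E_z\Phi$ between them. By~\eqref{eq:mod}, the integrals decay exponentially in $\rho$. The residue at $\theta$ is $1$. Any other of these poles $\omega$ lies outside $[-\theta,2\beta-\theta]$, so $|\theta-\psi_0|<|\omega-\psi_0|<\pi$. Its residue is a polynomial in $(u,v)$ times $E_z(\omega)$, and decays exponentially by~\eqref{eq:E}. These bounds are uniform for $\psi$ near $\psi_0$, and by compactness $h\to1$ at infinity in $C$.

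Lemma~\ref{lem:verif}, applied to $1-h$, now gives $h=g$.

\emph{The transform.} Take $\psi=0$ and $x=X(i\tau)$ with $\tau>1$, so that $x>\sup_\Gamma\Re X$. Each half of $\Gamma$ runs clockwise around a half-strip containing one of the points $\pm i\tau$. Fubini's theorem and the residue theorem give
\[
\varphi_2(x)=\frac1{2\pi i}\int_\Gamma\frac{\Phi(\omega)\dd\omega}{x-X(\omega)}=\frac{\Phi(-i\tau)-\Phi(i\tau)}{\sin(i\tau)}=\frac{M(i\tau)}x ,
\]
where the last step uses~\eqref{eq:Phi} and $A_2(\omega)-A_2(-\omega)=2\sin\delta\sin\omega$. By the identity $2\sin(a+b)\sin(a-b)=\cos2b-\cos2a$, we have, for $x=X(\omega)$ and $|\Re\omega|<\pi$,
\[
2^{n+r}D(\xi_0+\tfrac\omega2)D(\xi_0-\tfrac\omega2)=\prod_{k=0}^{n-1}(x-x_k)\prod_{l=0}^{r-1}\big(w(x)-w_l\big).
\]
This proves the formula for large real $x$, hence for $\Re x>0$. The normalization is $M(\theta)=1$.
\end{proof}

\paragraph{Differential properties}
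The function $w$ solves Chebyshev's equation $(1-\xi^2)w''-\xi w'+(\pi/\beta)^2w=0$, where $\xi=x+\cos\theta$, and it is algebraic if $\pi/\beta\in\mathbb Q$. Since $\varphi_2$ is a rational function of $x$ and $w$, it is D-algebraic, and it is algebraic if $\pi/\beta\in\mathbb Q$. If $n\ge1$, then $r\le0$ because $\alpha\beta<\pi$. In this case $\varphi_2$ is a polynomial in $w$ over $\mathbb R(x)$, hence D-finite. If $\alpha\in\mathbb N$, taking $r=0$ gives $\varphi_2=1/P$ with $P(x)=x\prod_{k=0}^{\alpha-1}(1-x/x_k)$, and symmetrically $\varphi_1=1/Q$ for a polynomial $Q$.

These properties pass to the transform $\varphi(x,y)$ of $g$ in both variables $(u,v)$. Differentiating under the integral in the estimates above shows that $\nabla g$ is bounded. Integration by parts in~\eqref{eq:PDE} then gives the equation of~\cite[Proposition~12]{EFH},
\[
K(x,y)\varphi(x,y)=k_1(x,y)\varphi_1(y)+k_2(x,y)\varphi_2(x),
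\]
where $K$ is the symbol of $\G$ in the coordinates $(u,v)$ and $k_1,k_2$ are affine. Finally, let $\alpha\in\mathbb N$. By Theorem~\ref{thm:main}, the denominator of $\varphi$ is a product of factors $x-a$ and $y-b$. None of them divides $K$, which is quadratic and contains both $x^2$ and $y^2$. Hence $PQ\varphi=(k_1P+k_2Q)/K$ is a polynomial, as stated in~\cite[Theorem~10]{FF}.

\end{document}
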